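\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Strongly maximal antichains in uncountable posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a poset of any cardinality has a strongly maximal
antichain, that is, an antichain $A$ with
$|B\setminus A|\le|A\setminus B|$ for all antichains $B$, provided
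that it contains no infinite binary tree and no infinite pyramid,
growing either upward or downward. These four posets are thus the
only obstructions to having such an antichain in every subposet.
This settles the uncountable case, left open by Aharoni and Berger,
who proved the theorem for countable posets.
\end{abstract}

\maketitle

\section{History of the problem}

The basic duality between chains and antichains was found by Dilworth
\cite{dilworth} in 1950.

\begin{theorem}\label{dilworth}
Let $k$ be a natural number. A poset, finite or infinite, whose
antichains all have at most $k$ elements is a union of $k$ chains.
\end{theorem}

The finiteness of $k$ cannot be dispensed with. In 1963 Perles
\cite{perles} observed that for an infinite cardinal $\kappa$ the
product order $\kappa\times\kappa$ has only finite antichains, and
yet is not a union of fewer than $\kappa$ chains. The blame lies with
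the infinite chains. When there are none, Dilworth's theorem survives
in a form much sharper than an equality of cardinals.

\begin{theorem}\label{nochains}
A poset without infinite chains has a partition into chains and an
antichain that meets every part.
\end{theorem}

The countable case is due to Oellrich and Steffens \cite{os}. The
general case was derived by Aharoni \cite[Theorem 7.1]{survey} from
his infinite version of K\"onig's theorem \cite{konig}.

Let $A$ be an antichain as in Theorem \ref{nochains}, and let $B$ be
any other antichain. Sending each element of $B\setminus A$ to the
element of $A$ in its part gives an injection into $A\setminus B$. So
$A$ has the following property.

\begin{definition}
An antichain $A$ is {\em strongly maximal} if
$|B\setminus A|\le|A\setminus B|$ for every antichain $B$.
\end{definition}

In words, no part of $A$ can be traded for something larger. For a
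finite poset this just says that $A$ has the largest possible size.
For an infinite poset it says much more, and the question arises
which posets with infinite chains still have such an antichain. Here
are two that do not.

\begin{definition}
The {\em upward binary tree} is the set of finite $0$--$1$ sequences,
where $s\le t$ if $s$ is an initial segment of $t$. The {\em upward
pyramid} is the disjoint union of antichains $L_1,L_2,\ldots$, its
{\em levels}, where $|L_n|=n$ and all of $L_m$ lies below all of
$L_n$ for $m<n$. The {\em downward} binary tree and pyramid are
obtained by reversing these orders. A poset is {\em tame} if none of
these four posets is isomorphic to a subposet of it.
\end{definition}

In a binary tree any element of an antichain can be traded for its
two children. In a pyramid every antichain lies within one level, and
can be traded for the next level. So none of the four has a strongly
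maximal antichain. In 2011 Aharoni and Berger \cite{antichains}
showed that in the countable case nothing else can go wrong.

\begin{theorem}\label{countable}
Every countable tame poset has a strongly maximal antichain.
\end{theorem}

To our knowledge, Theorems \ref{nochains} and \ref{countable} have
remained the best results on the question; compare the account of the
infinite Dilworth theorem in \cite[Section 7]{joo}. Nearby existence
statements have turned out to be false. Hypergraphs with finite edges
need not have strongly maximal matchings \cite{ahlswede}, and Hollom
\cite{hollom} refuted the conjecture of Aharoni and Korman
\cite{korman} that Theorem \ref{nochains} holds with the roles of
chains and antichains exchanged. In this paper we remove the
restriction on the cardinality in Theorem \ref{countable}.

\begin{theorem}\label{main}
Every tame poset has a strongly maximal antichain.
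\end{theorem}

Subposets of a tame poset are tame, and so we obtain a
characterization.

\begin{corollary}
All subposets of a poset $P$ have strongly maximal antichains if and
only if $P$ contains no binary tree and no pyramid, upward or
downward.
\end{corollary}

It is worth seeing what changes beyond the countable. In a countable
poset the inequality $|B\setminus A|>|A\setminus B|$ forces
$A\setminus B$ to be finite, so only finite parts of $A$ have to be
defended. In general there is a separate requirement for every
infinite cardinal, and these requirements interfere. Trading
$\aleph_0$ elements for $\aleph_1$ may open the way to many finite
trades, and performing all of those may open the way to a new
infinite one.

We work with antichains that cannot be improved from below, and push
them upward. They are counterparts of the {\em waves} used by Aharoni
\cite{countablemenger} and by Aharoni and Berger \cite{menger} for
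Menger's theorem. The name, the quotient by a wave, and the scheme of
composing waves until no further progress is possible are taken from
there. In a poset, however, the limit of a rising sequence of waves
may fail to be a wave. In Section \ref{sec:ascents} we single out a
kind of step, called an expansion, for which limits lose nothing. In
Section \ref{sec:step} we show that a wave which can be improved at
all can be moved to another wave by an expansion. For this the result
on limits is applied once more, now to the reversed order.

The proof of Theorem \ref{main} uses none of the theorems quoted
above. In Section \ref{sec:dilworth} we deduce that Dilworth's
equality of cardinals holds in all tame posets, and show that two
natural strengthenings of Theorem \ref{main} are false.

\section{Notation}

\subsection{Posets}
Subsets of a poset $P$ always carry the induced order. The {\em dual}
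of $P$ is obtained by reversing the order; clearly the dual of a tame
poset is tame. A poset has {\em finite width} if the sizes of its
antichains have a finite upper bound.

\begin{notation}
For $Z\subseteq P$ let $\up Z$ be the set of all $x\in P$ with
$x\ge z$ for some $z\in Z$, and define $\down Z$ dually. For
$X,Z\subseteq P$ put
\[
X^+(Z)=X\cap\up Z,\qquad X^-(Z)=X\cap\down Z .
\]
Braces around a single element are omitted. A set $Z$ with
$Z=\down Z$ is a {\em down-set}.
\end{notation}

If $\gamma$ is a limit ordinal, $\lim_{\alpha<\gamma}A_\alpha$
denotes the set of elements that lie in $A_\alpha$ for all
sufficiently large $\alpha<\gamma$. A limit of antichains is an
antichain.

\subsection{Tame posets}
Tameness is not affected by the addition of one antichain.

\begin{observation}\label{addantichain}
If $X$ is an antichain in $P$ and $P\setminus X$ is tame, then $P$ is
tame.
\end{observation}

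\begin{proof}
It is enough to see that each of the four forbidden posets still
contains a copy of itself after a non-empty antichain is deleted. If
a node $s$ of a binary tree is deleted, then the sequences beginning
with $s0$ all survive. In a pyramid the deleted elements lie in a
single level, and the later levels contain a pyramid.
\end{proof}

The next lemma, which rests on a standard dichotomy, is the only way
in which the forbidden posets are put to use.

\begin{lemma}\label{cone}
In every non-empty tame poset there is an element $x$ such that
$\up x$ has finite width.
\end{lemma}

\begin{proof}
Suppose that no set $\up x$ has finite width. In particular, no
element is maximal.

Assume first that every set $\up x$ contains two elements without a
common upper bound. Both are then different from $x$. Starting from
an arbitrary $x_\emptyset$, choose for every finite $0$--$1$ sequence
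$s$ two elements $x_{s0},x_{s1}>x_s$ without a common upper bound. If
$t$ begins with $s0$ and $t'$ begins with $s1$, then $x_t$ and
$x_{t'}$ are incomparable, since otherwise the larger of them would
be such a bound. Thus the elements $x_s$ form an upward binary tree.

Otherwise there is an element $x_1$ such that every finite subset of
$\up x_1$ has an upper bound. Given $x_n\ge x_1$, choose an antichain
$L_n\subseteq\up x_n$ of size $n$. It has an upper bound, and since
no element is maximal we can choose $x_{n+1}$ strictly above all of
$L_n$. The sets $L_n$ form an upward pyramid. In both cases tameness
is contradicted.
\end{proof}

\subsection{Ranks}

\begin{definition}
A {\em rank function} on $P$ is a map $r$ from $P$ to the ordinals
such that $x\le y$ implies $r(x)\ge r(y)$, and each set
$r^{-1}(\alpha)$ has finite width.
\end{definition}

Note that the rank is measured from the top.

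\begin{lemma}\label{rank}
Every tame poset $P$ has a rank function.
\end{lemma}

\begin{proof}
We define disjoint sets $R_\alpha$ recursively. Let
$P_\alpha=P\setminus\bigcup_{\beta<\alpha}R_\beta$. As long as
$P_\alpha\neq\emptyset$, Lemma \ref{cone} provides
$x_\alpha\in P_\alpha$ for which $R_\alpha=P_\alpha\cap\up x_\alpha$
has finite width. These sets are non-empty, so they eventually
exhaust $P$. Let $r$ take the value $\alpha$ on $R_\alpha$. If
$x\in R_\alpha$ and $x\le y$, then either $y\in R_\alpha$ or
$y\notin P_\alpha$, and hence $r(y)\le\alpha$.
\end{proof}

\section{Waves and improvements}

In this section $P$ is an arbitrary poset.

\begin{definition}
An antichain $A$ is a {\em wave} if $|Z|\le|A^+(Z)|$ for every
antichain $Z\subseteq\down A$.
\end{definition}

For example, the empty set is a wave, and so is any set of minimal
elements.

\begin{observation}\label{wavebasics}
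\leavevmode
\begin{enumerate}
\item A wave in $P$ is a wave in every subposet that contains it.
\item A wave in a down-set of $P$ is a wave in $P$.
\item If $A$ is a wave and $X$ is a set of minimal elements of $P$,
then $A\setminus X$ is a wave.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (1) and (2) are immediate. For (3), let
$Z\subseteq\down(A\setminus X)$ be an antichain. An element of
$X\cap A^+(Z)$ would belong to $Z$, by its minimality, and would
therefore lie below another element of $A$. Hence
$(A\setminus X)^+(Z)=A^+(Z)$.
\end{proof}

A wave is protected against trades with the elements below it, so
these elements may be discarded.

\begin{definition}
For an antichain $A$, the {\em quotient} $P/A$ is the subposet
obtained by deleting every element that is strictly below some
element of $A$. An {\em improvement} of $A$ is an antichain
$B\subseteq P/A$ with $|B|>|A^-(B)|$.
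\end{definition}

We allow $A^-(B)=\emptyset$. Thus an antichain that is not maximal
under inclusion has an improvement.

\begin{lemma}\label{noimprovement}
A wave that has no improvement is a strongly maximal antichain.
\end{lemma}

\begin{proof}
Let $A$ be such a wave and let $B$ be an antichain. Split
$B\setminus A$ into the set $B_0$ of elements outside $P/A$ and the
set $B_1$ of elements in $P/A$. The two assumptions on $A$ give
$|B_0|\le|A^+(B_0)|$ and $|B_1|\le|A^-(B_1)|$. Every element of
$A^+(B_0)$ is strictly above an element of $B$, and every element of
$A^-(B_1)$ is strictly below one. As $B$ is an antichain, these two
sets are disjoint subsets of $A\setminus B$. Adding the inequalities,
we get $|B\setminus A|\le|A\setminus B|$.
\end{proof}

\begin{notation}
For antichains $A\subseteq P$ and $W\subseteq P/A$ let
$A*W=(A\setminus\down W)\cup W$.
\end{notation}

No element of $W$ is strictly below an element of $A$, so $A*W$ is an
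antichain.

\begin{lemma}\label{star}
If $A$ is a wave in $P$ and $W$ is a wave in $P/A$, then $A*W$ is a
wave in $P$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\down(A*W)$ be an antichain. Put $Z_0=Z\cap\down A$
and $Z_1=Z\setminus\down A$, and let $Z'=A^+(Z_0)\cup Z_1$. The union
is disjoint and $A$ is a wave, so $|Z|\le|Z'|$. Also
$Z'\subseteq (P/A)\cap\up Z$. Moreover, $Z'$ is an antichain. Indeed,
an element of $Z_1$ is not below any element of $A$, and if it were
above an element of $A^+(Z_0)$ it would be above an element of $Z_0$.

Since $W$ is a wave in $P/A$, we have $|Z'\cap\down W|\le|W^+(Z')|$.
Since $Z_1\subseteq\down W$, the set $Z'\setminus\down W$ is
contained in $A\setminus\down W$. Thus $W^+(Z')$ and
$Z'\setminus\down W$ are disjoint subsets of $(A*W)^+(Z)$, and
$|Z|\le|Z'|\le|(A*W)^+(Z)|$.
\end{proof}

\section{Expansions and ascents}\label{sec:ascents}

\subsection{The difficulty at limits}
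Lemmas \ref{noimprovement} and \ref{star} invite us to keep raising a
wave until it has no improvement. If this is done carelessly, the
process breaks down at the first limit ordinal.

\begin{example}\label{threads}
Take $\aleph_1$ disjoint chains $x_{\xi,0}<x_{\xi,1}<\cdots$, for
$\xi<\omega_1$, with no comparabilities between different chains. Add
an antichain $\{b_m: m<\omega\}$, and let $x_{\xi,n}<b_m$ exactly
when $n<m$. By Observation \ref{addantichain} this poset is tame.
Each of the antichains
\[
A_n=\{x_{\xi,n}:\xi<\omega_1\}\cup\{b_m: m\le n\}
\]
is a wave, and $A_{n+1}$ arises from $A_n$ by moving up along the
chains and gaining one element. But the limit $\{b_m:m<\omega\}$ is
countable and has an uncountable antichain below it.
\end{example}

Here each step displaces $\aleph_1$ elements, and each of them has
just two new elements above it. We shall insist that every displaced
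element be paid for on the scale of the whole step.

\begin{definition}\label{expansion}
A pair $(Y,W)$ of disjoint antichains is an {\em expansion} if:
\begin{enumerate}
\item[(E1)] $|W^+(Y')|>|Y'|$ for every non-empty finite
$Y'\subseteq Y$, and
\item[(E2)] if $Y$ is infinite, then $|W^+(y)|\ge|Y|$ for every
$y\in Y$.
\end{enumerate}
\end{definition}

\begin{definition}\label{ascent}
Let $(A_\alpha:\alpha\le\delta)$ be a sequence of antichains. For
$\alpha<\delta$ write $Y_\alpha=A_\alpha\setminus A_{\alpha+1}$ and
$W_\alpha=A_{\alpha+1}\setminus A_\alpha$. The sequence is an {\em
ascent} if:
\begin{enumerate}
\item[(A1)] $(Y_\alpha,W_\alpha)$ is an expansion for every
$\alpha<\delta$,
\item[(A2)] $A_\gamma=\lim_{\alpha<\gamma}A_\alpha$ for every limit
ordinal $\gamma\le\delta$, and
\item[(A3)] $Y_\alpha\cap A_\beta=\emptyset$ whenever
$\alpha<\beta\le\delta$.
\end{enumerate}
\end{definition}

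By (A2) an element can leave the antichain only at a successor step,
and by (A3) it never returns. This gives:

\begin{observation}\label{history}
In an ascent, every element of $A_\alpha$ belongs to exactly one of
the sets $A_\delta$ and $Y_\beta$ $(\beta<\delta)$, and in the latter
case $\beta\ge\alpha$. The sets $W_\beta$ are pairwise disjoint, and
$W_\beta\cap A_\alpha=\emptyset$ for $\beta\ge\alpha$.
\end{observation}

\subsection{Ascents lose nothing}

\begin{theorem}\label{noloss}
Let $(A_\alpha:\alpha\le\delta)$ be an ascent in a tame poset. Then
$|X|\le|A_\delta^+(X)|$ for all $\alpha\le\delta$ and all
$X\subseteq A_\alpha$.
\end{theorem}

The proof occupies this subsection. Fix a rank function $r$, by Lemma
\ref{rank}. Form a digraph on $\bigcup_{\alpha\le\delta}A_\alpha$,
with an arc from $y$ to $w$ whenever $y<w$ and, for some $\beta$, we
have $y\in Y_\beta$ and $w\in W_\beta$. For a set $X$ of vertices let
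$D(X)$ be the set of vertices reachable from $X$ by a finite directed
path, possibly of length $0$. Let $S(X)=D(X)\cap A_\delta$; these are
the {\em survivors} of $X$. Arcs go upward in the poset, so the rank
does not increase along them, and $S(X)\subseteq A_\delta^+(X)$. It
therefore suffices to prove that $|X|\le|S(X)|$ for
$X\subseteq A_\alpha$.

Note that if $D=D(X)$ and $D\cap Y_\beta$ is finite and non-empty,
then by (E1)
\begin{equation}\label{gain}
|D\cap W_\beta|>|D\cap Y_\beta| .
\end{equation}

\begin{assertion}\label{finitedescent}
If $X\subseteq A_\alpha$ and $D(X)$ is finite, then $|X|\le|S(X)|$.
\end{assertion}

\begin{proof}
Write $D=D(X)$. By Observation \ref{history} and induction along
directed paths, $D$ meets $Y_\beta$ only for $\beta\ge\alpha$. The
same observation shows that $X$ and the sets $D\cap W_\beta$ with
$\beta\ge\alpha$ are pairwise disjoint. Using \eqref{gain} we get
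\[
|D|\ \ge\ |X|+\sum_{\beta\ge\alpha}|D\cap W_\beta|
\ \ge\ |X|+\sum_{\beta\ge\alpha}|D\cap Y_\beta|
\ =\ |X|+|D|-|S(X)| . \qedhere
\]
\end{proof}

\begin{assertion}\label{infinitedescent}
If $x$ is a vertex and $D(x)$ is infinite, then $S(x)$ is infinite.
\end{assertion}

\begin{proof}
Let $x$ be a counterexample of least rank, and write $D=D(x)$. We
claim that the sizes of the sets $D\cap A_\beta$ have no finite upper
bound. In proving this we may assume that all these sets are finite.
Since $D$ is infinite and $S(x)$ is finite, $D$ then meets $Y_\beta$
for infinitely many $\beta$. Let $\beta_0<\beta_1<\cdots$ be the
first $\omega$ such ordinals. No element of $D$ leaves the antichain
at a step strictly between $\beta_n$ and $\beta_{n+1}$. Hence, by
\eqref{gain},
\[
|D\cap A_{\beta_{n+1}}|\ \ge\ |D\cap A_{\beta_n+1}|\ >\
|D\cap A_{\beta_n}| ,
\]
and the claim follows.

Let $k$ be a finite bound on the sizes of antichains in
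$r^{-1}(r(x))$. Choose an ordinal $\beta$ and a finite subset of
$D\cap A_\beta$ with more than $k+|S(x)|$ elements. All of them have
rank at most $r(x)$, and at most $k$ have rank exactly $r(x)$. Let
$X$ consist of the others, so that $|X|>|S(x)|$. For $u\in X$ the set
$S(u)\subseteq S(x)$ is finite, and so $D(u)$ is finite by the choice
of $x$. Assertion \ref{finitedescent} now gives
$|X|\le|S(X)|\le|S(x)|$, a contradiction.
\end{proof}

Together, the two assertions prove that $|X|\le|S(X)|$ for every
finite $X\subseteq A_\alpha$. In particular, every vertex has a
survivor. It remains to treat infinite sets, and this is where (E2)
is needed.

\begin{assertion}\label{infinitesets}
If $X\subseteq A_\alpha$ is infinite, then $|X|\le|S(X)|$.
\end{assertion}

\begin{proof}
Let $\lambda=|S(X)|$. By the finite case, $\lambda$ is infinite. Call
a vertex of $D(X)$ {\em heavy} if it belongs to a set $Y_\beta$ with
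$|Y_\beta|>\lambda$. We first show:
\begin{equation}\label{light}
\text{if $U\subseteq D(X)$ and $D(U)$ has no heavy vertex, then
$|D(U)|\le\lambda$.}
\end{equation}
A vertex lies in at most one set $W_\beta$, and then all its
in-neighbors lie in $Y_\beta$. If one of them is in $D(U)$, then
$|Y_\beta|\le\lambda$. So in the digraph induced on $D(U)$ all
in-degrees are at most $\lambda$, and consequently each vertex is
reachable there from at most $\lambda$ vertices. Every vertex of
$D(U)$ reaches, within $D(U)$, one of the $\lambda$ elements of
$S(X)$. This proves \eqref{light}.

Suppose that there is a heavy vertex, and let $y\in Y_\beta$ be one
of least rank. By (E2) the antichain $W_\beta^+(y)$ has more than
$\lambda$ elements. Only finitely many of them have rank $r(y)$, so
the set $U$ of those of smaller rank still has more than $\lambda$
elements. All vertices of $D(U)$ have rank less than $r(y)$, and
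hence none of them is heavy. This contradicts \eqref{light}.

Thus there are no heavy vertices, and \eqref{light} with $U=X$ gives
$|X|\le\lambda$.
\end{proof}

Theorem \ref{noloss} is now proved.

\subsection{Limits of waves}

\begin{corollary}\label{limitwave}
Let $(A_\alpha:\alpha\le\delta)$ be an ascent in a tame poset, where
$\delta$ is a limit ordinal. If $A_\alpha$ is a wave for every
$\alpha<\delta$, then $A_\delta$ is a wave.
\end{corollary}

\begin{proof}
Suppose that some antichain $Z\subseteq\down A_\delta$ satisfies
$|Z|>|A_\delta^+(Z)|$. We may assume that $Z\subseteq\down F$ for a
finite set $F\subseteq A_\delta$. This is clear if $A_\delta^+(Z)$ is
finite. If it has infinite cardinality $\lambda$, then one of its
elements lies above more than $\lambda$ elements of $Z$, and we
replace $Z$ by the set of these.

By (A2) there is $\alpha<\delta$ with $F\subseteq A_\alpha$. Then
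$Z\subseteq\down A_\alpha$. Put $X=A_\alpha^+(Z)$. Using first the
fact that $A_\alpha$ is a wave and then Theorem \ref{noloss}, we
obtain
\[
|Z|\le|X|\le|A_\delta^+(X)|\le|A_\delta^+(Z)| ,
\]
a contradiction.
\end{proof}

\section{From improvements to expansions}\label{sec:step}

An improvement $B$ of a wave $A$ has two possible defects. It need
not be a wave in $P/A$, as Lemma \ref{star} requires, and trading
$A^-(B)$ for it need not be an expansion, as Corollary
\ref{limitwave} requires. We deal with them in this order.

\subsection{Large waves}
If an antichain is not a wave, then part of it can be traded for
something larger lying below. We show that the trade can be chosen to
be an expansion in the dual poset.

\begin{lemma}\label{stepdown}
If an antichain $C$ is not a wave, then there is a non-empty
antichain $Z\subseteq(\down C)\setminus C$ such that $(C^+(Z),Z)$ is
an expansion in the dual poset.
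\end{lemma}

\begin{proof}
Among the antichains $Z\subseteq\down C$ with $|Z|>|C^+(Z)|$, choose
one for which $Y=C^+(Z)$ has the least cardinality.

Suppose that $Y$ is finite, and let $\emptyset\ne Y'\subseteq Y$.
Then $C^+(Z\setminus\down Y')\subseteq Y\setminus Y'$, so by the
choice of $Z$ we have $|Z\setminus\down Y'|\le|Y|-|Y'|$. Since
$|Z|>|Y|$, it follows that $|Z^-(Y')|>|Y'|$. This is the dual of
(E1), and (E2) is vacuous.

Suppose next that $\lambda=|Y|$ is infinite. Call $y\in Y$ {\em poor}
if $|Z^-(y)|\le\lambda$, and delete from $Z$ the sets $Z^-(y)$ for
all poor $y$. At most $\lambda$ elements are deleted. So the new set
$Z$ is non-empty, the new set $C^+(Z)$ contains no poor element, and
each of its elements still has more than $\lambda$ elements of $Z$
below it. The duals of (E1) and (E2) follow.

In both cases $|Z^-(y)|\ge2$ for every $y\in C^+(Z)$, so no such $y$
belongs to the antichain $Z$. As $Z\cap C\subseteq C^+(Z)$, this
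means that $Z\cap C=\emptyset$.
\end{proof}

\begin{theorem}\label{largewave}
For every antichain $B$ in a tame poset there is a wave $W$ with
$|W|\ge|B|$.
\end{theorem}

\begin{proof}
Define antichains $C_\alpha$ recursively, beginning with $C_0=B$ and
taking limits at limit ordinals. If $C_\alpha$ is a wave, stop.
Otherwise apply Lemma \ref{stepdown} to $C_\alpha$ to get $Z_\alpha$,
and put
\[
Y_\alpha=C_\alpha^+(Z_\alpha),\qquad
C_{\alpha+1}=(C_\alpha\setminus Y_\alpha)\cup Z_\alpha .
\]
An element of $Z_\alpha$ is below no element of
$C_\alpha\setminus Y_\alpha$. It is above no element of $C_\alpha$
either, since it is strictly below one. Hence $C_{\alpha+1}$ is an
antichain, and $Y_\alpha\cap\down C_{\alpha+1}=\emptyset$.

By induction, $C_\beta\subseteq\down C_\alpha$ whenever
$\alpha\le\beta$. It follows that $Y_\alpha\cap C_\beta=\emptyset$
for $\alpha<\beta$. In particular the non-empty sets $Y_\alpha$ are
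pairwise disjoint, so the recursion stops at some ordinal $\delta$,
and $C_\delta$ is a wave. The sequence $(C_\alpha:\alpha\le\delta)$
is an ascent in the dual poset, which is tame. By Theorem
\ref{noloss}, $|B|\le|C_\delta|$.
\end{proof}

\subsection{Expanding a wave}
We would now like to thin out a large wave in $P/A$, as in the proof
of Lemma \ref{stepdown}, so as to obtain an expansion. This is not
allowed, since a subset of a wave need not be a wave. Instead we
enlarge the poset before applying Theorem \ref{largewave}, in such a
way that (E2) becomes an instance of the inequality defining a wave.

\begin{proposition}\label{stepup}
Let $A$ be an antichain in a tame poset $P$, and suppose that $A$ has
an improvement. Then $P/A$ has a non-empty wave $W$, disjoint from
$A$, such that $(A^-(W),W)$ is an expansion.
\end{proposition}

\begin{proof}
Choose an improvement $B$ for which $Y=A^-(B)$ has the least
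cardinality, and let $Q=(P/A)\cap\down B$. Then $Q$ is tame, contains
$B\cup Y$, and satisfies $A^-(Q)=Y$. It is a down-set of $P/A$, so by
Observation \ref{wavebasics} every wave in $Q$ is a wave in $P/A$.

\medskip
{\bf Case I: $Y$ is finite.} By Theorem \ref{largewave} there is a
wave $W$ in $Q$ with $|W|\ge|B|>|Y|$. Let
$\emptyset\neq Y'\subseteq Y$. Then
$A^-(W\setminus\up Y')\subseteq Y\setminus Y'$. By the choice of $B$,
the antichain $W\setminus\up Y'$ is not an improvement, and so it has
at most $|Y|-|Y'|$ elements. Hence $|W^+(Y')|>|Y'|$. Since
$A^-(W)\subseteq Y$, this gives (E1), and (E2) is vacuous.

\medskip
{\bf Case II: $\lambda=|Y|$ is infinite.} For each $y\in Y$ take a
set $N_y$ of $\lambda$ new elements, these sets being pairwise
disjoint, and let $N$ be their union. Extend the order of $Q$ to
$Q'=Q\cup N$ by making the elements of $N$ minimal, and placing an
element of $N_y$ below $x\in Q$ exactly when $y\le x$. As $N$ is an
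antichain, $Q'$ is tame by Observation \ref{addantichain}.

By Theorem \ref{largewave}, $Q'$ has a wave $W'$ with
$|W'|\ge|B|>\lambda$. Put $W=W'\setminus N$. Since $|N|=\lambda$, the
set $W$ is non-empty. By Observation \ref{wavebasics} it is a wave in
$Q'$, and hence also in $Q$. Let $y\in A^-(W)$. Then $y\in Y$, and in
$Q'$ the antichain $N_y$ is contained in $\down W$. Therefore
\[
|W^+(y)|=|W^+(N_y)|\ge|N_y|=\lambda\ge|A^-(W)| .
\]
As $\lambda$ is infinite, both (E1) and (E2) follow.

\medskip
In both cases $|W^+(y)|\ge2$ for every $y\in A^-(W)$, so no such $y$
belongs to the antichain $W$. Since $W\cap A\subseteq A^-(W)$, the
sets $W$ and $A$ are disjoint.
\end{proof}

\section{Proof of the main theorem}

Let $P$ be tame. We construct waves $A_\alpha$ recursively, in such a
way that $(A_\beta:\beta\le\alpha)$ is an ascent for every $\alpha$
reached. Let $A_0=\emptyset$.

Suppose that $A_\alpha$ has been defined. If it has no improvement,
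stop. Otherwise let $W_\alpha$ be the wave in $P/A_\alpha$ provided
by Proposition \ref{stepup}, and put
$A_{\alpha+1}=A_\alpha*W_\alpha$. By Lemma \ref{star} this is a wave.
We have $A_{\alpha+1}\setminus A_\alpha=W_\alpha$ and
$Y_\alpha=A_\alpha\setminus A_{\alpha+1}=A_\alpha^-(W_\alpha)$, so
(A1) holds.

To verify (A3) we must show that no element $y\in Y_\beta$ with
$\beta<\alpha$ belongs to $W_\alpha$. By (E1) there is
$w\in A_{\beta+1}$ with $y<w$. By Theorem \ref{noloss}, applied to
the ascent constructed so far, there is $a\in A_\alpha$ with
$w\le a$. Thus $y<a$, so $y$ is not in $P/A_\alpha$, and in
particular not in $W_\alpha$.

At a limit ordinal $\gamma$ let
$A_\gamma=\lim_{\alpha<\gamma}A_\alpha$. The extended sequence is
again an ascent, and $A_\gamma$ is a wave by Corollary
\ref{limitwave}.

The sets $W_\alpha$ are non-empty, and by Observation \ref{history}
they are pairwise disjoint. Hence the recursion stops. Its last term
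is a wave with no improvement, which by Lemma \ref{noimprovement} is
a strongly maximal antichain. This proves Theorem \ref{main}. \qed

\section{Dilworth-type statements}\label{sec:dilworth}

We return to the theorem from which the problem arose. First, the
phenomenon discovered by Perles cannot occur in a tame poset.

\begin{corollary}\label{cardinal}
Every tame poset $P$ has an antichain $A$ such that $P$ is a union of
$|A|$ chains.
\end{corollary}

\begin{proof}
Let $A$ be strongly maximal and let $\lambda=|A|$. Every antichain
has at most $\lambda$ elements, so by Theorem \ref{dilworth} we may
assume that $\lambda$ is infinite. Let $r$ be a rank function on $P$
and $r'$ a rank function on its dual. By Zorn's lemma there is a
maximal set $X\subseteq P$ on which both $r$ and $r'$ are injective.
An infinite chain in $X$ would contain an infinite strictly monotone
sequence, along which $r$ or $r'$ would strictly decrease. So $X$ has
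no infinite chain.

The Erd\H{o}s--Dushnik--Miller theorem \cite{dm} states that a graph
of infinite order $\kappa$ has an infinite clique or an independent
set of size $\kappa$. Applied to the comparability graph of $X$, it
gives $|X|\le\lambda$. By the maximality of $X$, the poset $P$ is
covered by the sets $r^{-1}(r(x))$ and $(r')^{-1}(r'(x))$ with
$x\in X$. By Theorem \ref{dilworth}, each of these is a union of
finitely many chains.
\end{proof}

Theorem \ref{nochains}, on the other hand, does not extend to tame
posets, not even to countable ones.

\begin{example}\label{nopartition}
Let $P$ consist of a chain $c_0<c_1<\cdots$, elements $a_i,b_i$ for
$i<\omega$, and one further element $q$. The remaining relations are
$a_i<b_i$ and $a_i<q$ for all $i$, and $c_n<b_i$ for $n<i$. Being the
union of a chain and two antichains, $P$ is tame. Suppose that it has
a partition into chains and an antichain $A$ meeting every part. The
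part of $a_i$ is contained in $\{a_i,b_i\}$ or in $\{a_i,q\}$.

If $q\in A$, then no $a_i$ is in $A$. So for every $i$, with at most
one exception, $\{a_i,b_i\}$ is a part and $b_i\in A$. It follows
that no $c_n$ is in $A$. The part of $c_n$ must then contain some
$b_i$ with $i>n$, which is impossible for large $n$.

If $q\notin A$, then the part of $q$ is $\{a_i,q\}$ for some $i$, and
$a_i\in A$. Hence $b_i\notin A$, and the part of $b_i$ meets $A$ in
some $c_n$ with $n<i$. The element $c_i$ is incomparable with $b_i$,
so it lies in a different part. But every element comparable with
$c_i$ is comparable with $c_n$, and so that part cannot meet $A$.
\end{example}

There is a natural property lying between the conclusions of Theorems
\ref{nochains} and \ref{main}. Say that an antichain $B$ is {\em
matchable into} an antichain $A$ if there is an injection
$f:B\to A$ such that $f(b)\le b$ or $f(b)\ge b$ for every $b\in B$.
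Such an injection fixes $A\cap B$, so an antichain into which all
antichains are matchable is strongly maximal. In general this, too,
is more than can be achieved.

\begin{example}\label{nomatching}
Let $A$ be an antichain in the poset of Example \ref{threads}. We
find an antichain that is not matchable into $A$. If $A$ is
countable, take $\{x_{\xi,0}:\xi<\omega_1\}$. Otherwise let $n$ be
least such that $A$ contains some $x_{\xi,n}$. Then $b_m\notin A$ for
all $m>n$. Obtain $A'$ from $A$ by replacing every element
$x_{\xi,p}$ by $x_{\xi,p+1}$. Then $A'\cup\{b_{n+1}\}$ is an
antichain. Each element of $A'$ is comparable with exactly one
element of $A$, and these elements exhaust $A$. So nothing is left
for $b_{n+1}$.
\end{example}

\section{Open problems on antichains in infinite posets}

The poset of Example \ref{nomatching} has $\aleph_1$ elements, and
its uncountability is used in an essential way.

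\begin{problem}
Does every countable tame poset have an antichain into which all
antichains are matchable?
\end{problem}

A {\em $k$-family} is a union of $k$ antichains, and strong
maximality among $k$-families is defined as for antichains. The
infinite Greene--Kleitman theorem of Aharoni and Korman \cite{korman}
implies that a poset without infinite chains has a strongly maximal
$k$-family for every finite $k$. Theorem \ref{main} is the case $k=1$
of the following.

\begin{problem}
Does every tame poset have a strongly maximal $k$-family for every
finite $k$?
\end{problem}

Finally, Example \ref{nopartition} shows that the full structural
form of Dilworth's theorem has obstructions other than trees and
pyramids.

\begin{problem}
Characterize by forbidden subposets those posets in which every
subposet has a partition into chains and an antichain meeting every
part.
\end{problem}

\end{document}
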